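\documentclass[abstract,a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,booktabs,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Chaotic light scattering around\\ binary and non-coplanar extremal black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study light rays around $N\geq2$ static extremal black holes with arbitrary masses and positions in space. Let $\alpha=4/(1+a^2)$, where $a$ is the dilaton coupling. For $\alpha\geq2$, and thus for the Majumdar--Papapetrou spacetimes, every configuration has positive entropy, with an explicit lower bound. Every configuration has collision-free symbolic dynamics on an interval of couplings $\alpha_0<\alpha<2$. Coplanar and widely separated configurations have it for each $\alpha>1$. In particular, a binary is chaotic exactly when $\alpha>1$.
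\end{abstract}

\section{Introduction}

The shadow of a single extremal black hole is a disc, whereas computed shadows of two show a self-similar structure \cite{SD16}. This structure is attributed to a chaotic set of light rays that neither escape nor fall in \cite{Con90,Yur95}. We prove that such chaos is present for configurations without any symmetry.

In Einstein--Maxwell--dilaton theory, extremal black holes of masses $M_i>0$ can rest at any distinct points $s_1,\dots,s_N$. The metric is
\begin{equation}\label{eq:metric}
-U^{-\alpha/2}\dd t^2+U^{\alpha/2}|\dd x|^2,\qquad
U=1+\sum_{i=1}^N\frac{m_i}{r_i},\qquad r_i=|x-s_i|,\quad m_i=\frac{4M_i}{\alpha},
\end{equation}
where $\alpha=4/(1+a^2)\in(0,4]$ encodes the dilaton coupling $a$. The value $\alpha=4$ gives the Majumdar--Papapetrou solution. At $\alpha=1$ light follows the orbits of the Newtonian $N$-center problem. We allow $x\in\R^d$ for any $d\geq2$, with the same $U$.

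Cornish and Gibbons \cite{CG97} argued that a binary is chaotic precisely for $\alpha>1$. The main theorem of Kluitenberg, Roest and Seri \cite{KRS22} gives symbolic dynamics for $N\geq3$ centers in a plane, no three on a line, at the regularizable couplings $\alpha_n=2n/(n+1)$. They conjectured that it extends to all $\alpha\in(1,2)$, to $N=2$, and to non-planar configurations in any dimension.

Table~\ref{tab} lists the closest rigorous results that we know, most of them for classical potentials with singularities of order $\alpha$. In the plane, the criterion of Bolotin and Kozlov \cite{BK17} covers every case with $\alpha>1$ except two centers with $\alpha<4/3$. They conjecture the same criterion in $\R^3$, where they record it as known for $\alpha=1$. For other orders, results in space include single scattering orbits \cite{BBD17} and symbolic dynamics for potentials with separated supports \cite{KK08}.

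\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Conclusion & $N$ & $\alpha$ & Configuration\\ \midrule
\cite{KRS22} & symbolic dynamics & $\geq3$ & $\alpha_n$ & planar\\
\cite{BK17} & compact chaotic set & $\geq3$ & $\geq1$ & planar\\
\cite{BK17} & compact chaotic set & $2$ & $\geq4/3$ & planar\\
\cite{BC24} & symbolic dynamics & $\geq3$ & $[1,2)$ & planar\\
\cite{BC26} & symbolic dynamics & $2$ & $2$ & planar\\
\cite{BN01} & positive entropy & $\geq3$ & $1$ & spatial\\
\cite{Kna02} & symbolic dynamics & $\geq3$ & $1$ & spatial, high energy\\ \bottomrule
\end{tabular}
\caption{Earlier theorems on chaos in $N$-center problems.}\label{tab}
\end{table}

We use two notions of chaos. Both concern the unregularized flow of light rays on $P=X\times\bbS^{d-1}$, where $X=\R^d\setminus\{s_1,\dots,s_N\}$, in the time $t$ of \eqref{eq:metric}.

\begin{definition}
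The flow has a \emph{horseshoe} if a transversal section contains a compact set $\Lambda$ to which the rays through $\Lambda$ return in both time directions, with continuous return time, and whose return map is semi-conjugate onto the shift on $\{0,1\}^\Z$. It has \emph{positive entropy} if it has an ergodic invariant probability measure of positive entropy, carried by bounded rays.
\end{definition}

A horseshoe implies positive entropy. It also gives a return map semi-conjugate to the $N$-symbol shift of \cite{KRS22}: write the symbol $k$ as the block $10^k$ and record the returns to the digit $1$. These symbols need not label the black holes visited.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $N\geq2$, and fix any masses $M_i$ and positions $s_i$.
\begin{enumerate}
\item[(a)] For every $\alpha\in[2,4]$ the flow has positive entropy. For $d\geq3$ the measure can be chosen with entropy at least
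\[
\frac{\log N}{L_0},\qquad L_0=3\pi\Delta\Big(1+\frac2D\sum_i m_i\Big)^{\alpha/2},
\]
where $D$ and $\Delta$ are the least and greatest distances between centers. For $\alpha>2$ it has compact support in $P$.
\item[(b)] There is $\alpha_0<2$, depending on the masses and positions, such that the flow has a horseshoe for every $\alpha\in(\alpha_0,2)$.
\item[(c)] If the centers are coplanar, as they are for $N\leq3$, the flow has a horseshoe for every $\alpha\in(1,4]$. For $N=2$ and $\alpha\leq1$ it has no recurrent ray.
\item[(d)] For every $\alpha\in(1,4]$ the flow has a horseshoe once the positions are dilated by a sufficiently large factor.
\end{enumerate}
\end{theorem}

By (a) and (b), every configuration is chaotic on a whole interval $(\alpha_0,4]$, which contains all but finitely many $\alpha_n$. This is the conclusion expected in \cite{BK17} for the spatial problem, for our potentials and in this range, except that we do not obtain compactness at $\alpha=2$. Part (c) closes the planar gap $1<\alpha<4/3$ and confirms the threshold of \cite{CG97}.

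The conjecture of \cite{KRS22} is not settled in full. It remains open for four or more non-coplanar centers at moderate distances when $1<\alpha\leq\alpha_0$. We also do not know whether positive entropy in (a) can always be improved to a horseshoe.

Several of our methods are borrowed. Part (a) adapts the loop space argument of Gromov and Paternain \cite{Pat99}, which Bolotin and Negrini \cite{BN01} applied at $\alpha=1$. Parts (b) and (d) shadow chains of collision orbits, as in \cite{BM00,Kna02}. Part (c) uses the principle that simple curves avoid singularities of order $\alpha>1$, see \cite{ST12}, together with Thurston's device of spinning an arc around a closed geodesic. The main new observation is that balls containing no center supply non-degenerate collision orbits in \emph{every} configuration. This is why (b) needs neither genericity nor small masses.

Section~\ref{sec:model} derives the equations for light rays and the property of empty balls. Section~\ref{sec:tools} provides the dynamical tools, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

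\section{Light rays in the relativistic $N$-center problem}\label{sec:model}

\subsection{The ray equation}

Put $\nu=U^{\alpha/2}$ and $f=\log\nu$. By Fermat's principle, light rays are the geodesics of the \emph{optical metric} $\nu^2|\dd x|^2$ on $X$, and $t$ is optical length. This is the Jacobi metric of the classical Hamiltonian in \cite{KRS22}. It is complete when $\alpha\geq2$.

Let a prime denote differentiation in Euclidean arc length $\ell$, and let $\perp$ denote projection orthogonal to the unit tangent $T=x'$. Rays satisfy $(\nu T)'=\nabla\nu$, that is,
\begin{equation}\label{eq:ray}
T'=(\nabla f)^\perp,\qquad
\nabla f=-\frac\alpha2\sum_j\frac{\lambda_ju_j}{r_j},\qquad
u_j=\frac{x-s_j}{r_j},\quad \lambda_j=\frac{m_j}{r_jU}.
\end{equation}
Note that $\sum_j\lambda_j<1$.

The normal part $\xi$ of the variation of a family of rays is called a \emph{Jacobi field}. Write $\mathcal D\xi=(\xi')^\perp$. Under a normal variation, $T$ changes by $\mathcal D\xi$, and the normal part of the change in $T'$ is $\mathcal D^2\xi+\ip{T'}{\xi}T'$. Hence
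\begin{equation}\label{eq:jacobi}
\mathcal D(\nu\mathcal D\xi)=\nu\big(\nabla^2f\,\xi-\ip{\nabla f}{\xi}\nabla f\big)^\perp .
\end{equation}

\subsection{Motion near a center}

We use coordinates of McGehee type \cite{McG81}. Near $s_i$ write
\[
x=s_i+ru,\quad |u|=1,\quad \tau=\log r,\qquad T=vu+w,\quad w\perp u,\qquad \beta=1-\frac\alpha2 .
\]
Then $f=-\frac\alpha2\tau+g$, where $g=\frac\alpha2\log(m_i+rh)$ and $h=U-m_i/r\geq1$ is smooth near $s_i$. The skew matrix $W=Tu^{\top}-uT^{\top}$ satisfies $Wu=w$ and $\|W\|^2=1-v^2$. In the time $\dd\sigma=\dd\ell/r$, equation \eqref{eq:ray} reads $\dot T=-\frac\alpha2(u-vT)+r(\nabla g)^\perp$. Therefore
\begin{equation}\label{eq:polar}
\dot r=rv,\qquad \dot v=\beta(1-v^2)+O(r),\qquad \dot W=-\beta vW+O(r),\qquad \dot u=Wu .
\end{equation}
Each $O(r)$ is $r$ times a function of $(r,u,T,\alpha)$ that is smooth for small $r$ of either sign. In particular,
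\begin{equation}\label{eq:turn}
\dot v=\beta+r\,\partial_rg\quad\text{when } v=0,\qquad\text{and}\qquad \partial_rg>0\quad\text{for small }|r| .
\end{equation}

For $\alpha=2$, call a ray an \emph{ejection ray} from $s_i$ if $r\to0$, $v\to1$ and $w=O(r)$ as $\sigma\to-\infty$.

\begin{lemma}\label{lem:eject}
Let $\alpha=2$. The ejection rays from $s_i$ form a family
\[
\gamma_i(\ell,b)=s_i+\ell b+O(\ell^2),\qquad b\in\bbS^{d-1},
\]
which is smooth in $(\ell,b)$ up to $\ell=0$.
\end{lemma}

\begin{proof}
Since $\beta=0$, the covariant derivative of $w$ on $\bbS^{d-1}$ has the form $rE(r,u,w)$ near $v=1$, with $E$ smooth. For $z=w/r$ we get
\[
\dot r=rv,\qquad \dot u=rz,\qquad \nabla_\sigma z=-vz+E(r,u,rz),\qquad v=\sqrt{1-r^2|z|^2}.
\]
The set $\{r=0,\ z=E(0,u,0)\}$ is a sphere of equilibria, with normal eigenvalues $1$ in $r$ and $-1$ in $z$. It contains every bounded orbit in $\{r=0\}$. The ejection rays are therefore the orbits with $r>0$ in its unstable manifold, which is a smooth graph $z=z(r,u)$ \cite{HPS77}. On this graph $\dd u/\dd r=z/v$ and $\dd\ell/\dd r=1/v$ are regular at $r=0$. Solve them with $u(0)=b$ and $\ell(0)=0$.
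\end{proof}

\subsection{Empty balls}\label{sec:empty}

A closed ball is \emph{empty} if its interior contains no center. If the centers are not coplanar, some empty ball has at least four of them on its boundary. Indeed, take the circumscribed ball of a top-dimensional cell of their Delaunay decomposition \cite{Del34}. We place the origin at the middle of an empty ball $B$ of radius $R$ and put $\varphi=R^2-|x|^2$.

\begin{lemma}\label{lem:sturm}
Let $\alpha=2$ and $c=\sum_j\lambda_j/r_j^2$. Along every ray,
\begin{equation}\label{eq:super}
(\nu\varphi')'+\nu c\varphi\leq-\nu .
\end{equation}
If $\xi$ is a Jacobi field, then $\eta=|\xi|$ satisfies $(\nu\eta')'+\nu c\eta\geq0$ wherever $\eta>0$.
\end{lemma}

\begin{proof}
Since $|s_j|\geq R$, we have $2\ip{x}{x-s_j}=r_j^2+|x|^2-|s_j|^2\leq r_j^2-\varphi$. Thus
\[
(\nu\varphi')'=-2\nu-2\ip{x}{\nabla\nu}
=\nu\Big(-2+\sum_j\lambda_j\frac{2\ip{x}{x-s_j}}{r_j^2}\Big)\leq\nu(-1-c\varphi).
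\]
Next put $q_j=\ip{u_j}{\xi}/r_j$. By the Cauchy--Schwarz inequality,
\[
\nabla^2f(\xi,\xi)-\ip{\nabla f}{\xi}^2
=3\sum_j\lambda_jq_j^2-2\Big(\sum_j\lambda_jq_j\Big)^2-c|\xi|^2\geq-c|\xi|^2 .
\]
Combine this with \eqref{eq:jacobi} and $\eta(\nu\eta')'\geq\ip{\mathcal D(\nu\mathcal D\xi)}{\xi}$.
\end{proof}

\begin{proposition}\label{prop:arcs}
Let $\alpha=2$, and let $s_i\neq s_j$ lie on the boundary of an empty ball $B$. Then there is a ray in $B$ which equals $\gamma_i(\cdot,b_{ij})$ and whose reverse equals $\gamma_j(\cdot,b_{ji})$, for directions $b_{ij},b_{ji}$ pointing strictly into $B$. No nonzero Jacobi field along it arises from both families $\gamma_i$ and $\gamma_j$.
\end{proposition}

\begin{proof}
\emph{Existence.} By \eqref{eq:super}, the smaller balls concentric with $B$ are strictly convex in the optical metric, and $\varphi$ has no local minimum along a ray in $B$. Hence any two points of the interior $B^\circ$ are joined by a ray that is shortest among curves in $B^\circ$. Take such rays with endpoints tending to $s_i$ and $s_j$, and fix a small $r_0$.

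Consider a piece of one of them that runs from radius $r_i=r<r_0$ to the first point with $r_i=r_0$. Its endpoints can be joined in $B^\circ$ by a radial segment and an arc of the sphere $r_i=r$. Its optical length is therefore at most $m_i\log(r_0/r)+C$. That length is also at least $m_i$ times its $\sigma$-duration. Since $\dot\tau=v$, the integral $\int(1-v)\,\dd\sigma$ over the piece is uniformly bounded. The same holds for the reversed ray at $s_j$. The part between the two spheres has bounded optical length, so it stays in a compact subset of $X$.

A subsequence thus converges to a ray in $B$ whose past lies in $\{r_i\leq r_0\}$ and satisfies $\int_{-\infty}^0(1-v)\,\dd\sigma<\infty$. Then $r$ is comparable to $e^\sigma$, and \eqref{eq:polar} gives $W=W_\infty+O(r)$. Since $\|W\|^2\leq2(1-v)$ is integrable, $W_\infty=0$. So the limit is an ejection ray from $s_i$. Likewise its reverse is an ejection ray from $s_j$.

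\emph{Directions.} By Lemma~\ref{lem:eject}, $\varphi$ and $\ell\nu$ are smooth up to $\ell=0$. If $\varphi'(0)=0$, then $(\nu\varphi')'$ is bounded near $\ell=0$. This contradicts \eqref{eq:super}, because $\varphi\geq0$ and $\nu\to\infty$. Hence $\varphi'(0)>0$.

\emph{Non-degeneracy.} Suppose that $\xi\neq0$ arises from both families. Put $\eta=|\xi|$ and $\omega=\nu(\varphi\eta'-\eta\varphi')$. Lemma~\ref{lem:sturm} gives $\omega'\geq\nu\eta>0$ while $\eta>0$. Near $s_i$ we have $\xi=\ell\,\delta b+O(\ell^2)$ with $\delta b\neq0$. Both $\eta$ and $\varphi$ are then $\ell$ times a smooth function, so $\omega=O(\ell)$. In the same way $\omega\to0$ at $s_j$. If $\eta$ has an interior zero, the left limit of $\omega$ at the first one is at most $0$. In either case $\omega$ increases strictly from $0$ to a limit that is at most $0$, a contradiction.
\end{proof}

\section{Tools from classical dynamics}\label{sec:tools}

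\subsection{Symbolic dynamics from collision chains}

Let $f$ depend on a parameter $\varepsilon\geq0$, with $f_\varepsilon\to f_0$ in $C^2_{\mathrm{loc}}(X)$ as $\varepsilon\to0$. Let $I$ index at least four centers. For each $i\in I$, suppose that the limit system has a smooth family of rays $\gamma_i(\ell,b)=s_i+\ell b+O(\ell^2)$. We make two assumptions.
\begin{enumerate}
\item[(A)] \emph{Arcs.} For distinct $i,j\in I$, some ray $\gamma_i(\cdot,b_{ij})$ is the reverse of $\gamma_j(\cdot,b_{ji})$. No nonzero Jacobi field along this arc arises from both families. Moreover $b_{ij}\neq\pm b_{ik}$ for $j\neq k$.
\item[(B)] \emph{Passages.} Let $i\in I$, let $r_0$ be small, and let $K$ be a compact set of pairs of unit vectors $(b^-,b^+)$ with $b^+\neq\pm b^-$. For small $\varepsilon>0$ there is a continuous family, indexed by $K$, of ray segments in $0<r_i\leq r_0$ with ends on $r_i=r_0$. As $\varepsilon\to0$, their final phase points and reversed initial phase points converge, uniformly on $K$, to those of $\gamma_i(\cdot,b^+)$ and $\gamma_i(\cdot,b^-)$ at $r_i=r_0$.
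\end{enumerate}
Call $k\in I^\Z$ \emph{admissible} if $k_l\notin\{k_{l+1},k_{l+2}\}$ for all $l$.

\begin{proposition}\label{prop:shoot}
Under (A) and (B), for all small $\varepsilon>0$ every admissible sequence is realized by a ray that follows the corresponding chain of arcs, and the flow has a horseshoe.
\end{proposition}

\begin{proof}
The oriented arcs are distinct orbits in $P$. Choose disjoint small transversal sections $\Sigma_{ij}$, each meeting its own arc once and no other arc. Identify them with open subsets of $\R^{2d-2}$. Take $r_0$ so small that they lie outside the balls $r_i\leq r_0$.

For $(b,\hat b)$ near $(b_{ij},b_{ji})$, let $G_{ij}(b,\hat b)$ be the difference of the points where $\gamma_i(\cdot,b)$ and the reverse of $\gamma_j(\cdot,\hat b)$ meet $\Sigma_{ij}$. A nonzero vector in the kernel of $\dd G_{ij}$ at $(b_{ij},b_{ji})$ would give a Jacobi field excluded by (A). So each $G_{ij}$ has a local inverse on a closed ball $\mathcal B\subset\R^{2d-2}$ of small radius $\delta$ about $0$.

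Given an admissible $k$ and $y\in\mathcal B^\Z$, put $(b_l,\hat b_l)=G_{k_lk_{l+1}}^{-1}(y_l)$. At $s_{k_l}$ take the passage indexed by $(\hat b_{l-1},b_l)$, which (A) permits if $\delta$ is small. Continue it backward to $\Sigma_{k_{l-1}k_l}$ and forward to $\Sigma_{k_lk_{l+1}}$. By (B) and continuous dependence, passages $l$ and $l+1$ reach their common section at points whose difference is
\[
y_l+\rho_l(y_{l-1},y_l,y_{l+1}).
\]
Here $\rho_l$ is continuous and tends to $0$ uniformly as $\varepsilon\to0$. Only finitely many functions $\rho_l$ occur, so $|\rho_l|\leq\delta$ for all $k$ and $l$ when $\varepsilon$ is small. By the Schauder--Tychonoff theorem, $y\mapsto-\rho(y)$ has a fixed point in $\mathcal B^\Z$. At a fixed point the passages join up to a complete ray.

The pairs $(k,y)$ with $y$ a fixed point form a compact shift-invariant set. The corresponding points on $\Sigma_{k_0k_1}$ form a compact set $\Lambda_0$. For small $\delta$ and $\varepsilon$, each ray meets the sections only at the junctions above. Hence $k$ is a continuous function on $\Lambda_0$, and it semi-conjugates the return map onto the admissible shift. Finally, label four elements of $I$ by $1,2,3,4$. All concatenations of the blocks $123$ and $124$ are admissible, and their returns to $\Sigma_{12}$ give a horseshoe.
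\end{proof}

\subsection{Loop spaces and volume growth}

For part (a) we use three classical theorems.

\begin{theorem}[Morse, see \cite{Mil63}]\label{thm:morse}
Let $p$ be a point of a complete Riemannian manifold. For almost every $q$, the number of geodesics from $p$ to $q$ of length at most $L$ is at least the rank of the part of the rational homology of the path space that is carried by paths of length less than $L$.
\end{theorem}

\begin{theorem}[\cite{BS53}]\label{thm:BS}
Let $d\geq3$. The rational homology of the based loop space of a wedge of $N$ spheres $\bbS^{d-1}$ is, under concatenation, the free associative algebra on $N$ generators. These are the classes of the maps $\bbS^{d-2}\to\Omega\bbS^{d-1}$ that sweep out each sphere once.
\end{theorem}

\begin{theorem}[\cite{Yom87,New89}]\label{thm:yomdin}
Let $\Phi_t$ be a $C^\infty$ flow on a closed manifold, and let $Y$ be a compact smooth submanifold. Then $\limsup_{t\to\infty}t^{-1}\log\operatorname{vol}\Phi_t(Y)\leq h_{\mathrm{top}}(\Phi)$. Moreover, some ergodic invariant probability measure has entropy $h_{\mathrm{top}}(\Phi)$.
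\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Scattering by coplanar black holes}

We begin with (c). Rays tangent to a plane that contains the centers stay in it, so take $d=2$. In the plane, $U$ is a sum of terms $e^{q_j}$ with $q_j$ harmonic, namely $q_0=0$ and $q_j=\log(m_j/r_j)$. With $\lambda_0=1/U$, the Laplacian of $\log U$ equals
\[
\sum_{j\geq0}\lambda_j|\nabla q_j|^2-\Big|\sum_{j\geq0}\lambda_j\nabla q_j\Big|^2>0 .
\]
The optical metric thus has negative curvature, as noted for binaries in \cite{Yur95,KRS22}.

We open the centers into funnels. Let $\chi$ be a smooth convex function which vanishes on $[\tau_1,\infty)$ and has slope $-1$ near $-\infty$. Replace $f$ by $f+\sum_i\chi(\log r_i)$. The added terms are subharmonic, so the modified metric is still negatively curved. It is complete. By \eqref{eq:ray}, one large circle and $N$ very small ones bound a compact surface with strictly convex boundary.

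\begin{lemma}\label{lem:loop}
Let $\alpha>1$ and let $\tau_1$ be sufficiently negative. Suppose that $\log r_i$ attains a global minimum $\tau_*\leq\tau_1$ along a complete geodesic of the modified metric. Then the geodesic contains a loop that winds once around $s_i$ inside a disc containing no other center.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the polar angle at $s_i$. The metric is $e^{2\Psi}(\dd\vartheta^2+\dd\tau^2)$ with $\Psi=\beta\tau+\chi(\tau)+g$. The angle $\psi$ between a geodesic and $\partial_\vartheta$ obeys
\[
\frac{\dd\tau}{\dd\vartheta}=\tan\psi,\qquad \frac{\dd\psi}{\dd\vartheta}=\Psi_\tau-\Psi_\vartheta\tan\psi .
\]
Since $\alpha>1$, we can fix $\mu$ with $\beta_+:=\max(\beta,0)<\mu<\frac12$. Put $H=1+\pi\tan(\mu\pi)$ and $A=e^{\mu H}$, and choose $\epsilon>0$ with $\beta_++\epsilon(2+A)\leq\mu$. As $g_\tau$ and $g_\vartheta$ are $O(r)$, we can take $\tau_1$ so that both are at most $\epsilon$ in modulus on the disc $\tau\leq\tau_1+H$, and so that this disc contains no other center.

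Put the minimum at $\vartheta=0$. There $\psi=0$ and $\Psi_\tau\geq0$. Convexity of $\chi$ then gives $-\epsilon\leq\beta+\chi'(\tau)\leq\beta$ for $\tau\geq\tau_*$. Hence $|\dd\psi/\dd\vartheta|\leq\mu$ as long as $\tau\leq\tau_*+H$ and $|\tan\psi|\leq A$. In that range $|\dd\log\cos\psi|\leq\mu|\dd\tau|$. Integrating from the last zero of $\psi$ gives $\sec\psi\leq A$, so $|\tan\psi|$ never reaches $A$.

Follow the geodesic in each direction until $\tau=\tau_*+H$ or $|\vartheta|=2\pi$. It is then a graph $\tau(\vartheta)$ over an interval $[\vartheta_-,\vartheta_+]$. For $|\vartheta|\leq\pi$ we have $|\psi|\leq\mu\pi$, so $\tau-\tau_*<H$. Thus $\vartheta_+-\vartheta_->2\pi$. Under either stopping rule, $\tau(\vartheta)-\tau(\vartheta+2\pi)$ is nonnegative at $\vartheta_-$ and nonpositive at $\vartheta_+-2\pi$. A zero of this function gives the loop.
\end{proof}

We use standard facts about compact negatively curved surfaces with convex boundary. Each nontrivial free homotopy class contains a closed geodesic, which is a hyperbolic orbit. Distinct lifts of it have no common endpoint at infinity. Two distinct limit points are joined by a unique geodesic, and two geodesics in the universal cover cross only if their endpoints are linked. In particular, straightening a simple curve gives a simple geodesic.

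Let $\Gamma$ be the closed geodesic homotopic to a simple curve that encloses exactly $s_1$ and $s_2$, and let $\bar\Gamma$ be its reverse. Inside $\Gamma$ take a simple arc, with ends on $\Gamma$, that separates $s_1$ from $s_2$. A lift of this arc joins two distinct lifts of $\Gamma$. Let $\Gamma^+$ be the projection of the geodesic joining their forward endpoints. Define $\Gamma^-$ in the same way from their backward endpoints. Then $\Gamma^+$ is heteroclinic from $\bar\Gamma$ to $\Gamma$, and $\Gamma^-$ from $\Gamma$ to $\bar\Gamma$. Both are injective, because they straighten the simple curves obtained by letting the two ends of the arc spiral towards $\Gamma$ in a common sense.

By Lemma~\ref{lem:loop}, $\log r_i>\tau_1$ on $\Gamma$ for every $i$. If $\log r_i\leq\tau_1$ somewhere on $\Gamma^\pm$, its minimum would be attained, and the lemma would contradict injectivity. So the heteroclinic cycle lies in the open region where the metric was not changed.

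The stable and unstable manifolds meet transversally along $\Gamma^\pm$. Otherwise there would be a nonzero normal Jacobi field of bounded optical norm, which negative curvature forbids. The inclination lemma and the Smale--Birkhoff theorem \cite{KH95} now give a horseshoe in any neighbourhood of the cycle. It consists of true light rays.

It remains to treat $N=2$ and $\alpha\leq1$, in any dimension. Put $G=r_1+r_2$ and $k=\frac12(1+\ip{u_1}{u_2})$. Off the segment $[s_1,s_2]$ we have $k>0$, and $k$ is the squared component of each $u_j$ along $u_1+u_2$. At a critical point of $G$ along a ray, $T\perp u_1+u_2$. If that point is off the segment, \eqref{eq:ray} gives
\[
G''=\sum_{j=1}^2\frac{1-\ip{u_j}{T}^2}{r_j}+\ip{u_1+u_2}{\nabla f}\geq k\sum_{j=1}^2\frac{1-\alpha\lambda_j}{r_j}>0 .
\]
The segment is the set where $G$ is least. So a ray either runs along the segment, or $G$ has no local maximum on it. In neither case is it recurrent. This proves (c).

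Part (c) implies the other parts when $d=2$, and it implies (b) and (d) for coplanar centers. In the next two subsections we may therefore let $I$ index four centers on the boundary of an empty ball. For $b^+\neq\pm b^-$ we write
\[
b^\pm=\cos(\theta/2)\,u_0\pm\sin(\theta/2)\,w_0,\qquad 0<\theta<\pi,
\]
with $u_0,w_0$ orthonormal. These data depend continuously on $(b^-,b^+)$.

\subsection{Scattering by distant black holes}

Dilating the positions by $1/\varepsilon$ is equivalent to replacing each $m_i$ by $\varepsilon m_i$. The limit is free motion, with $\gamma_i(\ell,b)=s_i+\ell b$. The chords of the empty ball satisfy (A), since no three points of a sphere are collinear. To prove (d) we verify (B).

For a single center of mass $m_i$, put $F(r)=r(1+m_i/r)^{\alpha/2}$. Then $F|w|$ is constant along rays. The function
\[
p(r)=\frac{\dd\log F}{\dd\log r}=1-\frac\alpha2\,\frac{m_i}{m_i+r}
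\]
increases strictly to $1$, and it is positive for $r>r_*=\max(0,-\beta m_i)$. On a ray with pericenter $\varrho>r_*$, write $|w|=\cos\psi$. The polar angle swept from pericenter to infinity is
\[
\Theta(\varrho)=\int_0^{\pi/2}\frac{\dd\psi}{p(r)},\qquad F(r)=\frac{F(\varrho)}{\cos\psi}.
\]
It is continuous, strictly decreasing, and tends to $\pi/2$ as $\varrho\to\infty$. As $\varrho\downarrow r_*$ it tends to $\pi/(2\beta)>\pi$ if $1<\alpha<2$. It tends to infinity if $\alpha\geq2$, because $p=O(\psi)$ in the limiting integral. So $\Theta(\varrho)=\pi-\theta/2$ defines a continuous function $\varrho(\theta)$. The one-center ray through $-\varrho(\theta)u_0$ with tangent $w_0$ escapes in the direction $b^+$, and its reverse in the direction $b^-$.

In the full system take the ray through $s_i-\varepsilon\varrho(\theta)u_0$ with tangent $w_0$. In the coordinate $(x-s_i)/\varepsilon$ it converges to the one-center ray on compact sets. Given a small $\delta>0$, take $L$ large and then $\varepsilon$ small. Then $u$ and $T$ are within $\delta$ of $b^+$ at $r=L\varepsilon$, uniformly on $K$.

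For $r\leq r_0$ we have $|\nabla f|\leq C\varepsilon(r^{-2}+1)$. So, while $v\geq\frac12$, the further change in $T$ is at most $C(L^{-1}+\varepsilon)$. Since $x'=T$, both $T$ and $u$ remain in a narrow convex cone about $b^+$, and $v\geq\frac12$ persists up to $r=r_0$. The width of the cone can be made arbitrarily small, and the reversed ray is treated in the same way. This proves (B), and Proposition~\ref{prop:shoot} gives (d).

\subsection{Scattering at couplings close to $\alpha=2$}

For (b) the small parameter is $\beta>0$. The limit system is $\alpha=2$, with the ejection rays of Lemma~\ref{lem:eject}. Proposition~\ref{prop:arcs} supplies non-degenerate arcs. For $j\neq k$, the directions $b_{ij}$ and $b_{ik}$ differ because their rays end at different centers. They are not opposite because both point strictly into the ball. So (A) holds.

To verify (B) we use rays that wind about $1/(2\beta)$ times around $s_i$. Choose the integer $J$ with $\pi/(2\beta)-2\pi J\in[\pi,3\pi)$, and put
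\[
\kappa=\frac{\pi}{2\beta}-2\pi J-\frac\theta2\in\Big(\frac\pi2,3\pi\Big).
\]
Start at $\sigma=0$ with $u=u_0$, $T=w_0$ and $r^\beta=\sin\beta\kappa$. These data are continuous in $(b^-,b^+)$. Without its $O(r)$ terms, \eqref{eq:polar} has the solution
\begin{gather*}
\bar v=\tanh\beta\sigma,\qquad \bar W=\frac{W(0)}{\cosh\beta\sigma},\qquad e^{\beta\bar\tau}=\sin\beta\kappa\,\cosh\beta\sigma,\\
\bar u=\cos\vartheta\,u_0+\sin\vartheta\,w_0,\qquad \cos\beta\vartheta=\frac1{\cosh\beta\sigma}.
\end{gather*}
Let $\sigma_1>0$ be the time at which $\bar\tau=-\beta^{-1/2}$. Then $\cos\beta\vartheta(\sigma_1)=e^{\sqrt\beta}\sin\beta\kappa$, and so $\vartheta(\sigma_1)=2\pi J+\theta/2+O(\sqrt\beta)$. Hence
\begin{equation}\label{eq:exit}
\bar u(\sigma_1)=b^++O(\sqrt\beta),\qquad \bar W(\sigma_1)=O(\beta).
\end{equation}
Since $\sin\beta\kappa\geq\beta$, we also have $e^{\beta\sigma_1}\leq2/\beta$ and $\sigma_1\leq\beta^{-2}$.

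We compare the true ray with this solution on $[0,\sigma_1]$. While $|\tau-\bar\tau|\leq1$, the omitted terms are at most $\epsilon=Ce^{-1/\sqrt\beta}$. As $W$ is skew, the derivatives of $|v-\bar v|$, $\|W-\bar W\|$, $|u-\bar u|$ and $|\tau-\bar\tau|$ are bounded above, in this order, by
\[
2\beta|v-\bar v|+\epsilon,\qquad \beta\|W-\bar W\|+\beta|v-\bar v|+\epsilon,\qquad \|W-\bar W\|,\qquad |v-\bar v| .
\]
Apply Gr\"onwall's inequality to each in turn. All four differences are at most $\epsilon$ times a fixed power of $1/\beta$, which is $o(\beta)$. So the comparison remains valid up to $\sigma_1$, and the true ray also satisfies \eqref{eq:exit}, with $v$ close to $1$.

After $\sigma_1$, use $\tau$ as the parameter. While $v\geq\frac12$, equations \eqref{eq:polar} give $\dd\|W\|/\dd\tau\leq Cr$ and $|\dd u/\dd\tau|\leq2\|W\|$. Up to $r=r_0<1$, the variable $\tau$ increases by at most $\beta^{-1/2}+1$. Therefore
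\[
\|W\|\leq C(\beta+r),\qquad |u-b^+|\leq C(\sqrt\beta+r).
\]
For small $r_0$ and $\beta$ the first bound keeps $v\geq\frac12$, so the ray reaches $r=r_0$ transversally.

Now let $\beta\to0$ and $b^+\to b$, and take any limit of the phase points at $r=r_0$. By continuous dependence, the $\alpha=2$ ray through it satisfies $v\geq\frac12$, $\|W\|\leq Cr$ and $|u-b|\leq Cr$ throughout its past. By Lemma~\ref{lem:eject} it is $\gamma_i(\cdot,b)$. This proves uniform convergence of the final phase points. Reversing the ray replaces $w_0$ by $-w_0$, and so $b^+$ by $b^-$. Hence (B) holds, and Proposition~\ref{prop:shoot} gives (b).

\subsection{Positive entropy for every configuration}

It remains to prove (a) for $d\geq3$. We first count rays between two points, and then turn this count into entropy.

\begin{lemma}\label{lem:count}
Let $\alpha\geq2$ and $|p-s_1|=D/2$. For almost every $q$ in a neighbourhood $V$ of $p$, and every $k\geq1$, at least $N^k$ light rays travel from $p$ to $q$ in time at most $kL_0+1$.
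\end{lemma}

\begin{proof}
The open balls $r_i<D/2$ are disjoint, and $U\leq1+\frac2D\sum_im_i$ outside them. Join $p$ to the sphere $r_i=D/2$ by a segment, and replace its chords through the balls by great circle arcs. The resulting path has Euclidean length at most $\frac\pi2(\Delta+D)$.

Sweep out the sphere by loops that follow a variable meridian and return along a fixed one. Together with the path, this gives an $\bbS^{d-2}$-family of loops at $p$. Their Euclidean length is at most $\pi(\Delta+D)+\pi D\leq3\pi\Delta$, so their optical length is at most $L_0$.

The space $X$ is homotopy equivalent to the wedge of these $N$ spheres. By Theorem~\ref{thm:BS}, the products of $k$ such families give $N^k$ independent homology classes, carried by loops of optical length at most $kL_0$. Append a short path from $p$ to $q$. Since the optical metric is complete, Theorem~\ref{thm:morse} applies.
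\end{proof}

Next we construct a compact manifold with boundary $Q$, with collars disjoint from $V$. On each collar there will be a function $\rho$ whose critical points along orbits are all strict local minima.
\begin{itemize}
\item At infinity, keep $|x|\leq2R_1$ with $R_1$ large. The collar is $|x|>R_1$, and $\rho=|x|^2$. Here $\rho''=2+O(|x|^{-1})>0$ by \eqref{eq:ray}.
\item If $\alpha>2$, keep $r_i\geq r_0$ with $r_0$ small. The collars are $r_i<2r_0$, and $\rho=-r_i$. The property follows from \eqref{eq:turn}, since $\beta<0$.
\item If $\alpha=2$, continue the coordinates $(r,u)$ at each center to $r\geq-r_0$. Since $\dd t=(m_i+rh)\,\dd\sigma$, the ray equation in the time $t$ extends smoothly. The collars are the invariant regions $r<0$, and $\rho=r$. When $v=0$, \eqref{eq:turn} gives $\ddot r=r^2\partial_rg>0$.
\end{itemize}
Multiply the vector field by a smooth function on $Q$ that equals $1$ off the collars, is positive in the interior, and vanishes to infinite order on $\partial Q$. Extend it by zero to the double of $Q\times\bbS^{d-1}$. This defines a $C^\infty$ flow $\Phi_t$ on a closed manifold.

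A ray from $p$ to $V$ cannot meet a collar, because $\rho$ would have a local maximum there. For the same reason, no non-stationary recurrent orbit of $\Phi_t$ meets a collar.

The rays in Lemma~\ref{lem:count} are therefore orbits of $\Phi_t$ that start on $Y=\{p\}\times\bbS^{d-1}$. Apply the area formula to the map sending $(t,y)\in[0,kL_0+1]\times Y$ to the base point of $\Phi_t(y)$. Its Jacobian is at most a constant times that of $\Phi_t|_Y$, so
\[
N^k\operatorname{vol}V\leq C\int_0^{kL_0+1}\operatorname{vol}\Phi_t(Y)\,\dd t .
\]
By Theorem~\ref{thm:yomdin}, $\Phi_t$ has an ergodic invariant probability measure of entropy at least $(\log N)/L_0$.

This measure gives no weight to the stationary points. When $\alpha=2$ it gives none to the invariant sets $r=0$ either: there $v$ and $W$ are constant and $u$ moves on a great circle, so every orbit is periodic or stationary. By Poincar\'e recurrence it is carried by orbits that avoid the collars. These are bounded light rays in $X$, parametrized by $t$. For $\alpha>2$ they lie in the compact region $|x|\leq R_1$, $r_i\geq2r_0$. This completes the proof of Theorem~\ref{thm:main}. \qed

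\end{document}
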